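\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof that the Prioritized Egalitarian Mechanism\\ is Fair and Truthful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of indivisible items, without money, to agents whose valuations are submodular with marginals in $\{0,1\}$. Babaioff, Ezra and Feige proved that their prioritized egalitarian mechanism for this setting is truthful, outputs a Lorenz dominating allocation (which maximizes both welfare and Nash social welfare, and is EFX), and runs in polynomial time. We give a short, self-contained proof of this theorem. The agents take turns asking for one more unit of utility, and a request is granted whenever it is feasible. One application of an elementary lemma shows that the outcome is Lorenz dominating. A second application, at the first request whose answer is changed by a lie, shows that the mechanism is truthful. The same argument gives the known stronger property of weak group strategyproofness.
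\end{abstract}

\section{Introduction}

A mechanism that distributes indivisible items without charging for them has three tasks. It should put the items to good use, treat the agents fairly, and give them no reason to lie. These tasks conflict even for additive valuations. They become compatible when valuations are submodular and \emph{dichotomous}, meaning that an extra item adds either $0$ or $1$ to the value of a bundle. For example, suppose that research groups share a telescope. Each project needs one night, and only certain nights suit it. A group that values a set of nights by the number of projects it can complete in them has a valuation of this kind.

For such valuations, Babaioff, Ezra and Feige~\cite{BEF} showed that a single deterministic mechanism, called \emph{prioritized egalitarian} (PE), performs all three tasks. The purpose of this paper is to give a simple proof of their theorem.

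\subsection{Our Contribution and Techniques}

We prove the following result, which is Theorem~1 of~\cite{BEF} together with the further properties listed in its restatement there (Theorem~3). Definitions appear in Section~\ref{sec:model}. The results of~\cite{BEF} on randomized mechanisms are not treated here.

\begin{theorem}[Babaioff, Ezra and Feige]\label{thm:main}
For agents with submodular dichotomous valuations, the PE mechanism is well defined, and the following hold.
\begin{enumerate}
\item\label{it:truth} It is truthful.
\item\label{it:welfare} On truthful reports, its allocation maximizes welfare.
\item\label{it:fair} On truthful reports, its allocation is Lorenz dominating, lex-min, min-square and EFX, and maximizes Nash social welfare. If the valuations are also additive, the allocation is maximin fair.
\item\label{it:poly} It can be implemented in polynomial time, given succinct representations of the valuations.
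\end{enumerate}
\end{theorem}

Our proof works with vectors of utilities rather than with allocations. Its core uses one fact about matroids, Lemma~\ref{lem:topup}: one allocation can be topped up to the bundle sizes of another without lowering the number of allocated items. We apply the lemma to a round robin procedure in which each agent in turn asks for one more unit of utility.

{\bf Fairness and efficiency.} The lemma shows that at every moment the procedure has granted as many of the requests made so far as is possible. Lorenz domination follows by summation, with and without priorities at once. In particular, the procedure computes the utilities of PE. In~\cite{BEF}, the existence of a Lorenz dominating allocation is obtained from a lemma on transfer paths, a lemma on a greedy algorithm, the submodularity of coalitional welfare, and a theorem of Dutta and Ray~\cite{DR}.

{\bf Truthfulness.} This is the main simplification. The proof in~\cite{BEF} establishes three properties of PE (faithfulness, strong faithfulness and monotonicity), the last two by induction and case analysis, and then moves from the lie to the truth through a chain of intermediate reports. We compare the two runs of round robin directly, at the first request that they answer differently. If the lie is profitable, then at that moment the liar could be given one more unit in both runs. This spare unit is enough to accommodate any single request that the truthful run grants, and a contradiction follows. The proof takes three short paragraphs and is no longer for a coalition than for one liar.

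{\bf Running time.} Round robin makes $nm$ feasibility tests, so the local search and potential function of~\cite{BEF} are not needed. Each test is a textbook matroid union problem. Appendix~\ref{app:test} solves it directly, so that the proof rests on no outside theorem.

\subsection{Related Work}

{\bf Other proofs.} The closest work is the Yankee Swap algorithm of Viswanathan and Zick~\cite{VZ1}. Our round robin procedure is their algorithm with the movement of items hidden inside a feasibility test. Their analysis takes both the existence of a Lorenz dominating allocation and truthfulness from~\cite{BEF}. Their later framework~\cite{VZ2} covers many fairness objectives, and proves truthfulness along the lines of~\cite{BEF}. Both algorithms are faster than ours.

{\bf Group strategyproofness.} Halpern, Procaccia, Psomas and Shah~\cite{HPPS} proved weak group strategyproofness for additive dichotomous valuations, by comparing reachability in graphs built from the truthful and the manipulated allocations. Barman and Verma~\cite{BV} extended the result to the submodular case, and Suksompong and Teh~\cite{ST} to agents with weights. These two proofs use exchange graphs, augmentation along shortest paths, and a two-sided exchange lemma. Thus the statement of our Theorem~\ref{thm:truthful} is due to~\cite{BV}. Our proof of it uses none of these tools and, to our knowledge, is new.

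{\bf Polymatroids.} Lemma~\ref{lem:topup} is a form of the known fact that the feasible utility vectors are the integer points of an integral polymatroid, and is close to a theorem of Kundu and Lawler~\cite{KL}. Its proof repeats the one-item move of~\cite[Lemma~17]{BEF}, but has no path to keep track of. The proof of Theorem~\ref{thm:lorenz} is the classical analysis of the greedy algorithm~\cite{Gale,FG}. For Lorenz dominating points of integral polymatroids see~\cite{Tamir,FM}, and for related structure in fair division see~\cite{BCIZ,Goko}. The arguments for EFX and the maximin share are essentially those of~\cite{BEF}.

{\bf Auctions.} The test in Appendix~\ref{app:test} adapts the ascending process of Kelso and Crawford~\cite{KC}. Auction algorithms for matroid intersection appear in~\cite{BT,HK}.

\section{Model and Preliminaries}\label{sec:model}

A set $M$ of $m$ items is to be divided among agents $1,\dots,n$, where $n\ge2$ and agents are numbered from highest priority to lowest. Vectors indexed by the agents are compared coordinatewise. We write $|a|=\sum_i a_i$, and use $a\vee b$ and $a\wedge b$ for the coordinatewise maximum and minimum. The indicator vector of a set $K$ of agents is $\chi_K$, and $\chi_i=\chi_{\{i\}}$.

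\subsection{Valuations}

A valuation $f_i$ is \emph{submodular dichotomous} if $f_i(\emptyset)=0$ and each marginal $f_i(S\cup\{e\})-f_i(S)$ lies in $\{0,1\}$ and does not increase as $S$ grows. These are exactly the \emph{matroid rank functions} (MRFs). A set $S$ is \emph{independent} for agent $i$ if $f_i(S)=|S|$. We use only the defining properties of a matroid. Subsets of independent sets are independent, and $f_i(S)$ is the size of a largest independent subset of $S$. If $S$ and $T$ are independent and $|S|<|T|$, then $S\cup\{e\}$ is independent for some $e\in T\setminus S$ (the \emph{exchange property}). A \emph{profile} is a tuple $f=(f_1,\dots,f_n)$ of MRFs.

\subsection{Allocations}

An \emph{allocation} $A=(A_1,\dots,A_n)$ consists of disjoint subsets of $M$, which need not cover $M$. Its \emph{utility vector} is $(f_i(A_i))_i$, and its \emph{welfare} is the sum of the utilities. It is \emph{non-redundant} if each $A_i$ is independent for $i$, in which case the utilities are the bundle sizes. Let $P(f)$ be the set of size vectors of non-redundant allocations. Three facts are immediate.
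\begin{itemize}
\item[(P1)] If $y\in P(f)$ and $y'$ is an integer vector with $0\le y'\le y$, then $y'\in P(f)$. (Discard items.)
\item[(P2)] The utility vector of every allocation is in $P(f)$. (Keep a largest independent subset of each bundle.)
\item[(P3)] Whether $y\in P(f)$ does not depend on the valuations of the agents with $y_i=0$.
\end{itemize}

\subsection{Fairness}

Let $L_k(u)$ be the sum of the $k$ smallest entries of $u$. A vector $u$ \emph{Lorenz dominates} $w$ if $L_k(u)\ge L_k(w)$ for all $k$. An allocation $A$ with utility vector $u$ is:
\begin{enumerate}
\item \emph{Lorenz dominating} if $u$ Lorenz dominates the utility vector of every allocation;
\item \emph{lex-min} if it lexicographically maximizes the utility vector sorted in increasing order;
\item \emph{min-square} if it maximizes welfare and, subject to that, minimizes $\sum_i u_i^2$;
\item \emph{EFX} if $u_i\ge f_i(A_j\setminus\{e\})$ for all $i,j$ and all $e\in A_j$;
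\item \emph{maximin fair} if for each $i$, every partition of $M$ into $n$ bundles has a bundle $S$ with $f_i(S)\le u_i$.
\end{enumerate}
The \emph{Nash social welfare} (NSW) of $A$ is $\prod_i u_i$.

\subsection{Mechanisms}

A mechanism maps reported valuations to an allocation. It is \emph{truthful} if no agent can raise her true value by a false report, whatever the others report. It is \emph{weakly group strategyproof} if no nonempty set of agents can misreport so that all of its members strictly gain.

The PE mechanism of~\cite{BEF} first replaces each report that is not an MRF by the zero function, so we may assume that the reports form a profile $f$. Priorities are encoded by giving agent $i$ an auxiliary item of value $\pi_i=i/n^2$. The mechanism outputs a non-redundant allocation whose size vector $x$ is such that $x+\pi$ Lorenz dominates $y+\pi$ for all $y\in P(f)$. We will show that such an allocation exists. Our proofs hold however the mechanism chooses among such allocations.

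As in~\cite{BEF}, a \emph{succinct representation} lets one evaluate a report, and check that it is an MRF, in polynomial time.

\section{Submodular Dichotomous Valuations}

In this section we prove Theorem~\ref{thm:main}. Fairness and truthfulness each use the following lemma once.

\begin{lemma}\label{lem:topup}
For all $a,b\in P(f)$ there is $c\in P(f)$ with $b\le c\le a\vee b$ and $|c|\ge|a|$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be non-redundant allocations with size vectors $a$ and $b$. Start with $C=A$. While some agent $i$ has $|C_i|<b_i$, use the exchange property to choose $e\in B_i\setminus C_i$ with $C_i\cup\{e\}$ independent, and give $e$ to $i$, taking it from its current holder if it has one. The allocation stays non-redundant. An item moves only to its owner in $B$, so it moves at most once, and the process ends with a size vector $c\ge b$. Bundle $i$ grows only while its size is below $b_i$, so $c\le a\vee b$. No item becomes unallocated, so $|c|\ge|a|$.
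\end{proof}

\subsection{Lorenz Dominating Allocations}

The \emph{round robin} procedure keeps a \emph{state} $s\in P(f)$, initially $0$, and runs for $m$ rounds.
\begin{quote}
In each round, agents $1,\dots,n$ make one request each, in this order. The request of agent $i$ is \emph{granted} if $s+\chi_i\in P(f)$, and then $s$ becomes $s+\chi_i$. Otherwise it is \emph{refused}.
\end{quote}
Let $x(f)$ be the final state. The state only grows, so (P1) implies that
\begin{equation}\label{eq:refused}
\text{once agent $i$ is refused, $s+\chi_i\notin P(f)$ holds from then on.}
\end{equation}

\begin{theorem}\label{thm:lorenz}
Let $x=x(f)$, let $y\in P(f)$, and let $0\le\delta_1\le\dots\le\delta_n\le1$. Then for every concave non-decreasing function $\phi:[0,m+1]\to\mathbb{R}$,
\begin{equation}\label{eq:concave}
\sum_i\phi(x_i+\delta_i)\ \ge\ \sum_i\phi(y_i+\delta_i).
\end{equation}
Consequently, $x+\delta$ Lorenz dominates $y+\delta$.
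\end{theorem}

\begin{proof}
Write $(t,i)$ for the request of agent $i$ in round $t$, and let $R(y)=\{(t,i):t\le y_i\}$. By~\eqref{eq:refused}, the set of granted requests is $R(x)$.

Stop the procedure at any moment. Let $s$ be the state, and let $q_i$ be the number of requests that $i$ has made. Lemma~\ref{lem:topup}, with $a=y\wedge q$ and $b=s$, gives $c\in P(f)$ with $s\le c\le q$ and $|c|\ge|y\wedge q|$. If $c_i>s_i$ for some $i$, then $s+\chi_i\in P(f)$, although $i$ has been refused (as $s_i<q_i$). This contradicts~\eqref{eq:refused}. Hence $c=s$ and $|s|\ge|y\wedge q|$. In other words, every initial segment of the sequence of requests contains at least as many members of $R(x)$ as of $R(y)$. So for each $j\le|y|$, the $j$th member of $R(x)$ exists and comes no later than the $j$th member of $R(y)$.

Give request $(t,i)$ the weight $\phi(t+\delta_i)-\phi(t-1+\delta_i)\ge0$. Along the sequence $t+\delta_i$ never decreases, so by concavity the weights never increase. Thus $R(x)$ weighs at least as much as $R(y)$. Adding $\sum_i\phi(\delta_i)$ to both weights gives~\eqref{eq:concave}.

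Finally, let $\tau$ be the $k$th smallest entry of $y+\delta$. Taking $\phi(u)=\min(u,\tau)$ gives
\[
L_k(y+\delta)+(n-k)\tau=\sum_i\phi(y_i+\delta_i)\le\sum_i\phi(x_i+\delta_i)\le L_k(x+\delta)+(n-k)\tau.\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:fair}
Every non-redundant allocation $A$ with size vector $x=x(f)$ has the properties in items~\ref{it:welfare} and~\ref{it:fair} of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
By (P2) and Theorem~\ref{thm:lorenz} with $\delta=0$, the allocation $A$ is Lorenz dominating. Hence it maximizes welfare (take $k=n$) and is lex-min (take the first $k$ at which two sorted vectors differ). Inequality~\eqref{eq:concave} with $\phi(u)=2(m+1)u-u^2$ shows that $A$ is min-square. With $\phi(u)=\log(u+\eta)$ and $\eta\to0^+$, it shows that $A$ maximizes NSW.

Call an item $e\notin A_i$ \emph{useful} to $i$ if $A_i\cup\{e\}$ is independent for $i$. Such an item is held by an agent $j$ with $x_j\le x_i+1$. Otherwise, giving it to $i$ would either raise the welfare, or keep the welfare and lower the sum of squares.

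If $f_i(A_j)>x_i$, then by the exchange property $A_j$ contains an item useful to $i$. Hence $f_i(A_j\setminus\{e\})\le x_j-1\le x_i$ for all $e\in A_j$, and $A$ is EFX. If $f_i$ is additive, then every item outside $A_i$ that $i$ values at $1$ is useful to her. Hence $f_i(M)\le x_i+(n-1)(x_i+1)<n(x_i+1)$, and every partition into $n$ bundles has a bundle worth at most $x_i$ to $i$.
\end{proof}

\subsection{The Prioritized Egalitarian Mechanism}

By Theorem~\ref{thm:lorenz} with $\delta=\pi$, the vector $x(f)$ meets the condition that defines PE, so PE is well defined. No other vector does. Indeed, if $y$ meets the condition, then $y+\pi$ and $x(f)+\pi$ Lorenz dominate each other, so they have the same entries up to order. The fractional part of an entry identifies its agent, so $y=x(f)$. Thus \emph{the possible outputs of PE are exactly the non-redundant allocations with size vector $x(f)$}. Items~\ref{it:welfare} and~\ref{it:fair} of Theorem~\ref{thm:main} now follow from Proposition~\ref{pro:fair}. We turn to item~\ref{it:truth}.

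\begin{theorem}\label{thm:truthful}
The PE mechanism is weakly group strategyproof, and in particular truthful.
\end{theorem}

\begin{proof}
Let $K$ be a nonempty set of agents. Let the profile $f$ consist of the true valuations of $K$ and arbitrary reports of the others, and let the profile $g$ agree with $f$ outside $K$. Let $B$ be the output of PE on $g$, and put $z_j=f_j(B_j)$ for every agent $j$. Suppose for contradiction that $z_v>x_v(f)$ for all $v\in K$. Since $f_j(B_j)\le|B_j|=g_j(B_j)$, we have $z\le x(g)$, with equality outside $K$. By (P2) and (P1), $z$ lies in both $P(f)$ and $P(g)$.

As $x(g)$ exceeds $x(f)$ on $K$, there is a first request that round robin answers differently on $f$ and on $g$. Say it is made by agent $i$ in the common state $s$. On $K$ we have $s\le x(f)<z$, and outside $K$ we have $s\le x(g)=z$. Therefore
\[
s+\chi_K\le z .
\]
The vector $s+\chi_i$ lies in only one of $P(f)$ and $P(g)$, so $s+\chi_i\not\le z$ by (P1). Hence $i\notin K$ and $s_i=z_i=x_i(g)$. So the request is refused on $g$ and granted on $f$.

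Let $a=s+\chi_K$, which is in $P(g)$ because $a\le z$. Let $b$ be $s+\chi_i$ with the coordinates in $K$ set to zero. Then $b\in P(f)$, and so $b\in P(g)$ by (P3). Lemma~\ref{lem:topup} gives $c\in P(g)$ with
\[
b\le c\le a\vee b=a+\chi_i\qquad\text{and}\qquad|c|\ge|a|.
\]
Thus $c$ falls short of $a+\chi_i$ by at most one unit in total, and so $c_v\ge a_v-1=s_v$ for all $v\in K$. Together with $c\ge b$, this gives $c\ge s+\chi_i$. Hence $s+\chi_i\in P(g)$, contradicting the refusal.
\end{proof}

For the running time, we need only carry out the test in each request.

\begin{lemma}\label{lem:test}
Given value queries to a profile $f$ and a vector $y\in\{0,\dots,m\}^n$, one can in polynomial time either find a non-redundant allocation with size vector $y$, or determine that $y\notin P(f)$.
\end{lemma}

This is a special case of Edmonds' matroid union algorithm~\cite{Edmonds} (see~\cite[Chapter~42]{Schrijver}). Given independence oracles for $n$ matroids on $M$, that algorithm finds in polynomial time disjoint sets of maximum total size, the $i$th independent in the $i$th matroid. For the MRFs $\min(f_i,y_i)$, the maximum equals $|y|$ exactly when $y\in P(f)$. A direct proof of the lemma is in Appendix~\ref{app:test}.

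With $nm$ calls to Lemma~\ref{lem:test} we compute $x(f)$, and one more call gives an allocation with this size vector. This proves item~\ref{it:poly} and completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{A Direct Feasibility Test}\label{app:test}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
If $f_i(M)<y_i$ for some $i$, then $y\notin P(f)$. Otherwise we run an auction. Agent $i$ has her own price $p_i(e)$ for each item, initially $0$, and the price of a set is the sum over its items. She lists the items by increasing price, breaking ties by a fixed order. Her \emph{demand} $D_i$ consists of the items whose marginal, under the MRF $r_i=\min(f_i,y_i)$ and relative to all earlier items in the list, is $1$. Demands have two properties.
\begin{itemize}
\item[(a)] \emph{$D_i$ is a cheapest independent set of size $y_i$.} By submodularity, each item of $D_i$ has marginal $1$ relative to the earlier items of $D_i$, so $D_i$ is independent. For each initial segment $I$ of the list, summing marginals gives $|D_i\cap I|=r_i(I)$, and in particular $|D_i|=y_i$. Any independent set of size $y_i$ has at most $r_i(I)$ items in $I$, so its $j$th item is no cheaper than that of $D_i$.
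\item[(b)] \emph{Raising $p_i(e)$ removes no item other than $e$ from $D_i$.} The set of items listed before any other item can only shrink, so this follows from submodularity.
\end{itemize}

While some item $e$ is demanded by two agents, name them $i$ and $j$ so that $p_i(e)\le p_j(e)$, and raise $p_i(e)$ by $1$. If the auction stops, the demands form the required allocation. It remains to show that if $y\in P(f)$, then it stops within $nm(m+1)$ raises, since a longer run then proves that $y\notin P(f)$.

Let $h(e)$ be the highest price of $e$ among the agents who currently demand it, or $0$ if there are none. By (b) and the choice of $i$, no $h(e)$ ever decreases. A price of $e$ is raised only when it is at most $h(e)$, so $p_k(e)\le h(e)+1$ for all $k$ and $e$ at all times. Let $B$ be a non-redundant allocation with size vector $y$. Just before $p_i(e)$ is raised,
\[
p_i(e)+\sum_{e'\in M}h(e')\ \le\ \sum_k p_k(D_k)\ \le\ \sum_k p_k(B_k)\ \le\ m+\sum_{e'\in M}h(e').
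\]
The first inequality holds because $h(e)$ is attained by an agent other than $i$, the second by (a), and the third because the sets $B_k$ are disjoint. Hence $p_i(e)\le m$, and each of the $nm$ prices is raised at most $m+1$ times.
\end{proof}

\section{Incentives with Value Queries}

A footnote to Theorem~1 of~\cite{BEF} adds that when valuations are accessed by value queries, the polynomial-time implementation is ex-post incentive compatible. That is, answering truthfully is a best response when all other agents do so. Our algorithm uses only value queries, and Theorem~\ref{thm:truthful} covers every deviation whose answers are consistent with some MRF. The following check covers inconsistent answers as well.

Cut each run off at its polynomial time bound, and let it return the empty allocation if it has not produced disjoint bundles. Let $B$ be the output of a first run. For each agent $v$, run the algorithm again with her answers replaced by those of the MRF $g_v(S)=|S\cap B_v|$. She keeps $B_v$ if this run also gives her $B_v$, and gets nothing otherwise.

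If all agents are truthful, then each keeps her bundle. Otherwise the second run would give $v$ a proper subset of $B_v$, and an agent with true valuation $g_v$ would gain by reporting $f_v$, contrary to Theorem~\ref{thm:truthful}. If all agents except $v$ are truthful, then any bundle that $v$ keeps is one that PE gives her on the legal report $g_v$. By Theorem~\ref{thm:truthful}, it is worth no more to her than her truthful bundle.

\end{document}
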